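# An elementary proof of the Bienvenu–Desfontaines–Shen theorem on approximating the halting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Desfontaines and Shen determined how well algorithms can approximate the halting problem of an optimal machine. We prove all parts of their theorem, under the same hypotheses, by three short counting arguments. The proof uses no Kolmogorov complexity estimates, no fixed-point theorem and no iterated choice of subsequences.

## 1. The theorem

A *machine* is a partial computable function from binary strings (*programs*) to binary strings. A machine $U$ is

- *optimal* if for every machine $V$ there is $c\in\mathbb N$ such that, whenever $V(x)$ is defined, $V(x)=U(p)$ for some $p$ with $|p|\le |x|+c$;
- *effectively optimal* if for every machine $V$ there are $c\in\mathbb N$ and a total computable *translator* $h$ such that $|h(x)|\le |x|+c$ and $U(h(x))=V(x)$ for all $x$, where both sides may be undefined;
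- *left-total* if, for each $n$, the strings of length $n$ in its domain form a lexicographic initial segment.

Fix an optimal machine $U$ with domain $H$. Let $B_n$ be the set of the $2^{n+1}-1$ strings of length at most $n$. An *algorithm* $A$ is a partial computable function. It *errs* on $p$ unless it outputs $\chi_H(p)$, so divergence counts as an error. It is *sound* if it never gives a wrong answer. Let $\varepsilon_n(A)$ be the fraction of $B_n$ on which $A$ errs.

**Theorem** (Bienvenu, Desfontaines and Shen [1, Section 3]).

- **(a)** For every $A$, $\liminf_n\varepsilon_n(A)>0$.
- **(b)** There is $\varepsilon>0$ such that $\limsup_n\varepsilon_n(A)\ge\varepsilon$ for every $A$.
- **(c)** For every $\varepsilon>0$ there is $A$ with $\liminf_n\varepsilon_n(A)\le\varepsilon$.
- **(d)** If $A$ is required to be sound, then (c) is true for every left-total $U$ and false for every effectively optimal $U$. Optimal machines of both kinds exist.

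### Previous work

Under other assumptions on the programming system, Lynch [5] proved the negative half of (d), Schindelhauer and Jakoby [9] proved (a), and Köhler, Schindelhauer and Ziegler [4] proved (b) and (c). Valmari [11] surveys and extends this work.

Those lower bounds need either translators or a positive density of programs equivalent to a given one. Optimality alone provides neither. The simplest proof of the full theorem that I know is the one in [1].

### What is new

The statement is not new. The contribution is a simpler proof, which differs from [1] in three places.

1. **Parts (a) and (b).** The proof in [1] first establishes $C(|H\cap B_n|\mid n)\ge n-O(1)$, a conditional form of a theorem of Calude, Nies, Staiger and Stephan [2]. It then uses $A$ to compress $|H\cap B_n|$, with estimates involving prefix complexity. We remove both steps. One application of the definition of optimality produces many programs that halt late, and we charge them directly to errors of $A$.

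2. **Part (d), left-total machines.** The authors of [1] remark that their argument for (c) does not work here. They use a separate construction, extracting nested subsequences to control one more length at a time. We show that the time bound from (c) already suffices.

3. **Part (d), effectively optimal machines.** The proof in [1] needs an injective translator. Following Schnorr [10], it obtains one by finding translators uniformly and applying the fixed-point theorem. We remove this step: *every* translator of the identity function on a simple set is already injective outside a finite set.

Several ideas are inherited. Part (c) is essentially the argument of [4, 1]. Reading the index of an algorithm from $n$ in (b) is as in [1]. The use of a sparse simple set is due to Lynch [5], and we construct it as Post did [8]. Defeating a time bound by printing a longer string is the classical busy beaver argument; see [3]. Complexity-based estimates related to late-halting programs appear in [1, Section 6] and [12, Proposition 13].

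### Conventions

We use only a standard enumeration $\varphi_0,\varphi_1,\dots$ of the partial computable functions, and the fact that an infinite computably enumerable (c.e.) set has an infinite decidable subset.

Compute $U$ by a Turing machine that prints at most one output symbol per step. Let $H_t$ be the set of programs that halt within $t$ steps. Membership in $H_t$ is decidable uniformly in $t$, and $|U(p)|\le t$ for $p\in H_t$.

## 2. Proof of (a) and (b)

We prove both parts at once by letting the algorithm depend on $n$.

**Lemma.** *Suppose $A_n(p)$ is a partial computable function of $(n,p)$. Then there is $c$ such that $\varepsilon_n(A_n)\ge 2^{-2c-3}$ for all $n>2c$.*

*Proof.* Let $E(n)$ be the set of $p\in B_n$ on which $A_n$ errs. Let $E(n,t)$ be the set of *apparent errors at time $t$*: those $p\in B_n$ on which $A_n$ does not output $\chi_{H_t}(p)$ within $t$ steps. This finite set is computable from $(n,t)$, and it equals $E(n)$ for all large $t$. Since $A_n(p)$ cannot be both $0$ and $1$,

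$$B_n\cap(H\setminus H_t)\ \subseteq\ E(n,t)\cup E(n). \tag{1}$$

Define a machine $V$ as follows.

> On input $0^k1x$, put $m=|x|$ and $n=m+2k+1$. Search for the least $t$ with $|E(n,t)|<2^{m-1}$, and output $0^t1x$.

Let $c$ be the constant that optimality gives for $V$. Fix $n>2c$, put $m=n-2c-1$, and suppose that $|E(n)|<2^{m-1}$.

Then the search succeeds, with the same $t$, on all $2^m$ inputs $0^c1x$ with $|x|=m$. The outputs are distinct, and each has a $U$-program of length at most $(c+1+m)+c=n$. These programs lie outside $H_t$, because their outputs are longer than $t$. By (1),

$$2^m\le |E(n,t)|+|E(n)|<2^{m-1}+2^{m-1},$$

a contradiction. Hence $|E(n)|\ge 2^{n-2c-2}$. Divide by $|B_n|<2^{n+1}$. ∎

For (a), take $A_n=A$ for all $n$.

For (b), take $A_n=\varphi_e$, where $2^e$ is the largest power of $2$ dividing $n+1$. Every algorithm occurs infinitely often in this one sequence, so $\varepsilon=2^{-2c-3}$ works for all of them. ∎

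## 3. Proof of (c), and of (d) for left-total machines

**A time bound.** Fix $k\ge1$ and put $b_n=2^{n-2k}$. The integers $\lfloor |H\cap B_n|/b_n\rfloor$ are bounded. Let $a$ be the largest value they take infinitely often, and choose $N$ so that they are at most $a$ for all $n\ge N$. The set

$$\{n\ge N:\ |H\cap B_n|\ge ab_n\}$$

is infinite and c.e., so it has an infinite decidable subset $D$. For $n\in D$, compute the least time $t(n)$ with $|H_{t(n)}\cap B_n|\ge ab_n$. Since $|H\cap B_n|<(a+1)b_n$,

$$|B_n\cap(H\setminus H_{t(n)})|<b_n\qquad(n\in D). \tag{2}$$

The *level* of a program $p$ is the least $n\in D$ with $n\ge|p|$. Call a program of level $n$ *overdue* if it is not in $H_{t(n)}$. This is a decidable property.

If an algorithm $A$ errs on at most $\delta2^j$ programs of each level $j$, then for $n\in D$ it errs on at most $\delta\sum_{j\le n}2^j=\delta|B_n|$ programs in $B_n$. Hence $\liminf_n\varepsilon_n(A)\le\delta$. So it suffices to count the errors at each level.

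**Part (c).** Answer $0$ on overdue programs and $1$ on the others. By (2), there are fewer than $b_n=4^{-k}2^n$ errors at level $n$. Choose $k$ with $4^{-k}\le\varepsilon$. ∎

**Part (d), for left-total $U$.** Again answer $1$ on programs that are not overdue. On an overdue program $p$ of level $n$, proceed as follows.

> Answer $0$ if at least $b_n$ overdue programs of length $|p|$ are lexicographically $\le p$. Otherwise give no answer.

The answer $0$ is correct. Indeed, if $p$ halted, then by left-totality all these overdue programs would halt, contradicting (2). So the algorithm is sound.

At level $n$, fewer than $b_n$ programs of each length get no answer. Use this bound for the $k+1$ lengths $n-k,\dots,n$, and note that there are fewer than $2^{n-k}$ shorter programs in all. The number of errors at level $n$ is therefore at most

$$(k+1)2^{n-2k}+2^{n-k}\le 2^{1-k}\,2^n.$$

Choose $k$ with $2^{1-k}\le\varepsilon$. ∎

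## 4. Proof of the rest of (d)

**Effectively optimal $U$.** For each $e\ge 0$, enumerate the domain of $\varphi_e$ and put into a set $S$ the first string of length greater than $e$ that appears, if any. Then $S$ is c.e., meets every infinite c.e. set, and contains at most $m$ strings of length $m$.

Let $V(x)=x$ for $x\in S$, and let $V$ be undefined elsewhere. Take a translator $h$ for $V$, with constant $c$. Given a sound algorithm $A$, consider the c.e. set

$$X=\{x:\ A(h(x))=0,\ \text{ or }\ h(y)=h(x)\text{ for some }y\ne x\}.$$

If $x\in S$, then $U(h(x))=x$. So $A$ does not answer $0$ on $h(x)$. Moreover, $h(y)=h(x)$ implies $V(y)=x$, and hence $y=x$. Thus $X$ is disjoint from $S$, and so $X$ is finite.

For all large $m$, therefore, at least $2^m-m$ strings of length $m$ lie outside $S\cup X$. Their images under $h$ are distinct non-halting programs in $B_{m+c}$ on which $A$ does not answer $0$. Hence

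$$\liminf_n\varepsilon_n(A)\ \ge\ \lim_m\frac{2^m-m}{2^{m+c+1}}=2^{-c-1}.$$

The constant $c$ does not depend on $A$, so (c) fails for sound algorithms.

**Both kinds of machine exist.** These are the standard examples, as in [1]. The machine $U_0(0^e1x)=\varphi_e(x)$ is effectively optimal, and hence optimal.

Enumerate the domain of $U_0$ without repetition. When a program $p$ appears, set $U_1(q)=U_0(p)$, where $q$ is the lexicographically first unused string of length $|p|$. Then $U_1$ is left-total. It is optimal because it has the same outputs as $U_0$ at each program length.

This completes the proof of the theorem. ∎

## 5. Three by-products

Nothing in this section is needed above. We record that the same arguments give three further results of [1].

**Parts (a) and (b) hold for randomized algorithms.** Here $\varepsilon_n(A)$ is the error probability over a uniform input from $B_n$ and independent fair coin tosses. In the proof of the Lemma, replace $|E(n,t)|$ and $|E(n)|$ by their expectations. The first is a rational number computable from $(n,t)$, and it tends to the second by bounded convergence. So the search in $V$ still succeeds when the second is below $2^{m-1}$. Inclusion (1) holds for every outcome of the coins, and the rest of the proof is unchanged.

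**The halting fraction $\rho_n=|H\cap B_n|/2^{n+1}$ has no limit.** Suppose it had one. For each $k$ there would then be a rational $a$ with $ab_n\le|H\cap B_n|<(a+1)b_n$ for all large $n$. In Section 3 we could take $D$ cofinite, and the algorithm for (c) would satisfy $\limsup_n\varepsilon_n\le4^{-k}$. For large $k$ this contradicts (b).

**Every limit point of $\rho_n$ is Martin-Löf random relative to $\emptyset'$.** In [1] this is deduced from the complexity characterization of such reals [6, 7]. We combine the idea behind the easier direction of that characterization with the device of Section 2.

Consider a test that, with oracle $\emptyset'$, enumerates for each $k$ open rational intervals of total length at most $2^{-k}$, with union $G_k$. Run it for $n$ steps using the stage-$n$ approximation to $\emptyset'$, stopping before the total length exceeds $2^{-k}$. Each interval of the true enumeration is obtained for all large $n$. Let $F(k,n)$ be the computable list of integers $j$ such that $j/2^{n+1}$ lies in an interval obtained. It has at most $2^{n+1-k}+n$ entries.

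On input $0^k1x$, let a machine $V$ put $n=|x|+2k+1$ and take the entry $j$ of $F(2k+3,n)$ whose position, counted from $0$, is $x$ in binary. It then finds the least $t$ with $|H_t\cap B_n|\ge j$ and outputs $0^{t+1}$. Let $c$ be the optimality constant of $V$.

For large $n$, the list $F(2c+3,n)$ has at most $2^{n-2c-1}$ entries, so every entry is selected by some input $0^c1x$. If $|H\cap B_n|$ were an entry, the corresponding output would have a program in $B_n$ and yet be longer than the output of every such program. So it is not an entry. Consequently no interval of $G_{2c+3}$ contains $\rho_n$ for infinitely many $n$, and every limit point passes the test.

## References

1. L. Bienvenu, D. Desfontaines, A. Shen. Generic algorithms for halting problem and optimal machines revisited. *Logical Methods in Computer Science* 12(2:1) (2016), 1–29. arXiv:1505.00731.
2. C. Calude, A. Nies, L. Staiger, F. Stephan. Universal recursively enumerable sets of strings. *Theoretical Computer Science* 412 (2011), 2253–2261.
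3. G. Chaitin. Computing the busy beaver function. In *Open Problems in Communication and Computation*, Springer, 1987, 108–112.
4. S. Köhler, C. Schindelhauer, M. Ziegler. On approximating real-world halting problems. In *Fundamentals of Computation Theory*, Springer, 2005, 454–466.
5. N. Lynch. Approximations to the halting problem. *Journal of Computer and System Sciences* 9 (1974), 143–150.
6. J. S. Miller. Every 2-random real is Kolmogorov random. *Journal of Symbolic Logic* 69 (2004), 907–913.
7. A. Nies, F. Stephan, S. Terwijn. Randomness, relativization and Turing degrees. *Journal of Symbolic Logic* 70 (2005), 515–535.
8. E. Post. Recursively enumerable sets of positive integers and their decision problems. *Bulletin of the AMS* 50 (1944), 284–316.
9. C. Schindelhauer, A. Jakoby. The non-recursive power of erroneous computation. In *FSTTCS 1999*, LNCS 1738, 394–406.
10. C. P. Schnorr. Optimal enumerations and optimal Gödel numberings. *Mathematical Systems Theory* 8(2) (1974).
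11. A. Valmari. Asymptotic proportion of hard instances of the halting problem. *Acta Cybernetica* 21 (2014), 307–330. arXiv:1307.7066.
12. N. Vereshchagin, A. Shen. Algorithmic statistics: forty years later. arXiv:1607.08077.
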